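# A direct proof of the Euler–Lagrange inequality for convex integrals with general growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harjulehto, Hästö and Torricelli proved that constrained minimizers of non-autonomous convex integrals satisfy the Euler–Lagrange inequality and have finite dual energy, with no upper bound on the rate of growth of the integrand. We prove their theorem in full without approximating the integrand or the minimizer. Existence follows from the usual direct method. The rest takes one application of Fatou's lemma, one pointwise inequality and one explicit family of competitors.

## 1. The theorem and earlier work

Let $\Omega\subset\mathbb R^n$ be bounded and open. Let $F=F(x,\xi)$ be a Carathéodory function (measurable in $x$, continuous in $\xi$) with values in $[0,\infty)$. We write $F'$ for its derivative in $\xi$, and set
$$
I(v)=\int_\Omega F(x,\nabla v)\,dx\in[0,\infty],\qquad F^*(x,z)=\sup_\xi\big(z\cdot\xi-F(x,\xi)\big).
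$$
We call $F$ *locally bounded* if
$$
M(r):=\sup\{F(x,\xi):x\in\Omega,\ |\xi|\le r\}<\infty\quad\text{for all }r>0,
$$
and *superlinear* if $\inf_{x}F(x,\xi)/|\xi|\to\infty$ as $|\xi|\to\infty$.

The following is the main theorem of [7].

**Theorem 1.** *Let $u_0\in W^{1,1}(\Omega)$, and let $K\subset u_0+W^{1,1}_0(\Omega)$ be closed and convex. Let $F:\Omega\times\mathbb R^n\to[0,\infty)$ be Carathéodory, locally bounded and superlinear, with $F(x,\cdot)$ strictly convex and $C^1$ for every $x$. Suppose that $I(tw_0)<\infty$ for some $t>1$ and $w_0\in K$. Then $I$ has a unique minimizer $u$ in $K$. It satisfies*
$$
F^*(\cdot,F'(\cdot,\nabla u))\in L^1(\Omega),\qquad F'(\cdot,\nabla u)\cdot\nabla u\in L^1(\Omega),
$$
*and*
$$
\int_\Omega F'(x,\nabla u)\cdot\nabla\eta\,dx\ge0\qquad\text{for all }\eta\in W^{1,\infty}(\Omega)\text{ with }\eta+K\subset K.
$$

In [7] it is also assumed that $\Omega$ is connected, that $n\ge2$, that $F(x,0)=0=F'(x,0)$, and that $F'$ is Carathéodory. We will not need these assumptions.

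The difficulty is that, for rapidly growing $F$, finiteness of $I(u)$ alone implies neither that $F'(\cdot,\nabla u)$ is integrable nor that $I(u+h\eta)$ is finite for small $h$. So one cannot simply differentiate $h\mapsto I(u+h\eta)$.

### Previous proofs

For autonomous integrands without constraints, the result is due to Carozza, Kristensen and Passarelli di Napoli, first under $(p,q)$-growth [2] and then for general superlinear growth [3]. Obstacle problems were treated by Eleuteri and Passarelli di Napoli [6] and by Riccò and Torricelli [10]. Koch and Kristensen [8] treated autonomous integrands of any order with general convex constraints. All these proofs regularize the integrand and pass to the limit. Those in [3, 8] use Ekeland's variational principle and generalized Young measures.

The proof in [7] streamlines this scheme, and is the simplest proof of Theorem 1 that we know in the literature. It has five stages:

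1. Construct Lipschitz integrands $F_k\nearrow F$, and prove by convex duality that they are $C^1$.
2. Produce almost minimizers $u_k$ of the approximate problems by Ekeland's principle.
3. Show that they converge to the minimizer, by weak compactness and lower semicontinuity.
4. Obtain convergence in measure of $F_k'(\cdot,\nabla u_k)$, using the Scorza Dragoni theorem.
5. Bound the dual energies uniformly, and pass to the limit using Fatou's lemma and the theorems of de la Vallée Poussin and Vitali.

Other approaches to the Euler–Lagrange equation work under different hypotheses. Degiovanni and Marzocchi [4] and Bonfanti, Cellina and Mazzola [1] use specially constructed variations for scalar unconstrained problems. Ruf and Schäffner [11] use subdifferentials in generalized Orlicz spaces, assuming that $F(x,\xi)$ and $F(x,-\xi)$ are comparable. Mascolo, Nastasi and Pacchiano Camacho [9, Theorem 3.2] differentiate under the integral sign, but they assume $I(tu)<\infty$ for the minimizer $u$ itself.

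### What is new

We give a proof in which the approximation scheme disappears entirely. It establishes the following statement about an arbitrary minimizer. Maps may take values in $\mathbb R^N$, and the dot is the Euclidean inner product on $\mathbb R^{N\times n}$.

**Theorem 2.** *Let $K\subset W^{1,1}(\Omega;\mathbb R^N)$ be convex. Let $F:\Omega\times\mathbb R^{N\times n}\to[0,\infty)$ be Carathéodory and locally bounded, with $F(x,\cdot)$ convex and differentiable for every $x$. Suppose that $I(tw_0)<\infty$ for some $t>1$ and $w_0\in K$. Let $u$ minimize $I$ in $K$, and put $\sigma=F'(\cdot,\nabla u)$. Then:*

**(a)** *If $w\in K$ and $I(w)<\infty$, then $\sigma\cdot\nabla(w-u)$ is integrable and has nonnegative integral.*

**(b)** *The functions $|\sigma|$, $\sigma\cdot\nabla u$ and $F^*(\cdot,\sigma)$ are integrable, and*
$$
\int_\Omega F^*(x,\sigma)\,dx\le\frac{I(tw_0)-tI(u)}{t-1}.
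$$

**(c)** *If $\eta\in W^{1,\infty}(\Omega;\mathbb R^N)$ and $u+\eta\in K$, then $\int_\Omega\sigma\cdot\nabla\eta\,dx\ge0$.*

Theorem 2 needs no strict convexity, coercivity or closedness. It covers the vectorial case, which a remark in [7] says should hold. In (c), the condition $\eta+K\subset K$ is weakened to $u+\eta\in K$, as in the autonomous result of [8].

Part (a) is the standard difference-quotient argument for convex integrals. Our contribution is to show that (b) and (c) follow from it in a few lines, by two observations.

* **Absorb before integrating.** The proofs in [3, 7, 8] apply Fenchel's inequality at $t\nabla w_0$ and absorb the integral of the dual energy density. That integral must be known to be finite, which the approximation guarantees. We borrow the same inequality but absorb pointwise, where every term is finite. Part (a) controls the remainder.
* **Perturb $w_0$ instead of $u$.** Although $u+h\eta$ is not known to have finite energy, $w_0+j\eta$ has finite energy for every $j$. We build competitors from it, divide the inequality in (a) by $j$, and let $j\to\infty$.

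## 2. Proof of Theorem 2

We suppress $x$ from the notation. Integrals are over $\Omega$ unless indicated, and pointwise relations hold almost everywhere.

The components of $\sigma$ are pointwise limits of measurable difference quotients, so $\sigma$ is measurable. The concave function $\xi\mapsto\sigma\cdot\xi-F(\xi)$ has zero derivative at $\xi=\nabla u$, so it attains its maximum there. Hence
$$
F^*(\sigma)=\sigma\cdot\nabla u-F(\nabla u).\tag{1}
$$
In particular, $F^*(\sigma)$ is measurable and finite almost everywhere.

By convexity and local boundedness,
$$
I(w_0+\varphi)\le\tfrac1t\,I(tw_0)+\tfrac{t-1}{t}\,I\big(\tfrac t{t-1}\varphi\big)<\infty\qquad\text{for all }\varphi\in W^{1,\infty}(\Omega;\mathbb R^N).\tag{2}
$$
Taking $\varphi=0$ gives $I(u)\le I(w_0)<\infty$.

**Proof of (a).** For $0<h\le1$, the function $u+h(w-u)$ lies in $K$ and has finite energy, by convexity. So
$$
q_h:=\frac{F(\nabla u+h\nabla(w-u))-F(\nabla u)}{h}
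$$
is integrable, and $\int q_h\ge0$ by minimality. Convexity gives $q_h\le q_1$, and $q_h\to q:=\sigma\cdot\nabla(w-u)$ pointwise as $h\to0$. By Fatou's lemma,
$$
\int(q_1-q)\le\liminf_{h\to0}\int(q_1-q_h)\le\int q_1<\infty.
$$
Since $q_1-q\ge0$, this shows that $q$ is integrable and that $\int q\ge0$.

**Proof of (b).** Put $g=\sigma\cdot\nabla(w_0-u)$. By (a), $g$ is integrable and $\int g\ge0$. By (1) and the definition of $F^*$,
$$
t\big(F^*(\sigma)+F(\nabla u)+g\big)=\sigma\cdot t\nabla w_0\le F^*(\sigma)+F(t\nabla w_0).
$$
All terms are finite, so we may solve for $F^*(\sigma)$. This gives the second inequality in
$$
|\sigma|-M(1)\le F^*(\sigma)\le\frac{F(t\nabla w_0)-tF(\nabla u)-tg}{t-1}.\tag{3}
$$
The first follows by restricting the supremum defining $F^*$ to $|\xi|\le1$.

The right side of (3) is integrable and $\Omega$ is bounded. Hence $|\sigma|$ and $F^*(\sigma)$ are integrable, and by (1) so is $\sigma\cdot\nabla u$. Integrating (3) and using $\int g\ge0$ gives the stated bound.

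**Proof of (c).** For $j=1,2,\dots$, put
$$
w_j=\frac{w_0+j(u+\eta)}{j+1}=\frac{(w_0+j\eta)+ju}{j+1}.
$$
The first expression shows that $w_j\in K$. The second shows that $I(w_j)<\infty$, by (2) and convexity. Since $(j+1)(w_j-u)=w_0-u+j\eta$, part (a) gives
$$
\int g+j\int\sigma\cdot\nabla\eta\ge0.
$$
Both integrals are finite and independent of $j$. Divide by $j$ and let $j\to\infty$. ∎

## 3. Proof of Theorem 1

If $u\in K$ and $\eta+K\subset K$, then $u+\eta\in K$. So by Theorem 2 only existence and uniqueness remain. These follow from the classical direct method, which we include for completeness. It uses Poincaré's inequality in $W^{1,1}_0(\Omega)$ and two textbook facts [5, Chapters I and VIII].

* *Dunford–Pettis.* If $f_j\in L^1(\Omega)$ and $\sup_j\int_{\{|f_j|>R\}}|f_j|\to0$ as $R\to\infty$, then $(f_j)$ has a weakly convergent subsequence in $L^1$.
* *Mazur.* If $f_j\rightharpoonup f$ in a normed space, then there are finite convex combinations $\tilde f_j$ of $f_j,f_{j+1},\dots$ with $\tilde f_j\to f$ in norm.

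By (2), $m:=\inf_KI$ is finite. Choose $u_j\in K$ with $I(u_j)\le m+1/j$. By superlinearity, for each $\varepsilon>0$ there is $R$ such that
$$
|\xi|\le\varepsilon F(x,\xi)\qquad\text{for all }x\in\Omega\text{ and }|\xi|>R.\tag{4}
$$
Thus $\int_{\{|\nabla u_j|>R\}}|\nabla u_j|\le\varepsilon(m+1)$ for all $j$. The two facts give convex combinations $v_j$ of $u_j,u_{j+1},\dots$ whose gradients converge in $L^1$. By convexity, $v_j\in K$ and $I(v_j)\le m+1/j$.

Since $v_i-v_j\in W^{1,1}_0(\Omega)$, Poincaré's inequality shows that $(v_j)$ is Cauchy in $W^{1,1}$. Its limit $u$ lies in $K$, because $K$ is closed. Along a subsequence $\nabla v_j\to\nabla u$ almost everywhere, so $I(u)\le m$ by Fatou's lemma. Thus $u$ is a minimizer.

If $v$ is another minimizer, then $\nabla v=\nabla u$ almost everywhere, since otherwise strict convexity would give $I(\frac{u+v}2)<m$. Poincaré's inequality then gives $v=u$. ∎

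The same proof applies word for word to $\mathbb R^N$-valued maps, so Theorem 1 also holds in the vectorial case.

## 4. Remark: weak compactness can be avoided too

The proof of Theorem 1 is complete. We add that the theorems of Dunford–Pettis and Mazur can be replaced by the midpoint argument familiar from the Hilbert space projection theorem. That strict convexity forces strong convergence is well known; see Visintin [12].

**Claim.** *Under the hypotheses of Theorem 1, if $v_j,\tilde v_j\in K$ and $I(v_j),I(\tilde v_j)\to m$, then $\|\nabla v_j-\nabla\tilde v_j\|_{L^1}\to0$.*

*Proof.* Put $a_j=\nabla v_j$, $b_j=\nabla\tilde v_j$ and
$$
D(\xi,\zeta)=F(\xi)+F(\zeta)-2F\big(\tfrac{\xi+\zeta}2\big)\ge0.
$$
Then $\int D(a_j,b_j)\le I(v_j)+I(\tilde v_j)-2m\to0$. It suffices to prove the claim along some further subsequence of any given subsequence, so we may assume that $D(a_j,b_j)\to0$ almost everywhere.

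Given $\varepsilon>0$, take $R$ as in (4), and let $E_j=\{|a_j|\le R,\ |b_j|\le R\}$. For fixed $x$ and $\delta>0$, strict convexity and continuity show that $D$ is bounded away from zero on the compact set $\{|\xi|,|\zeta|\le R,\ |\xi-\zeta|\ge\delta\}$. Hence $\chi_{E_j}|a_j-b_j|\to0$ almost everywhere, and also in $L^1$ by bounded convergence.

Outside $E_j$, (4) gives $|a_j-b_j|\le2\varepsilon\big(F(a_j)+F(b_j)\big)$. Therefore $\limsup_j\|a_j-b_j\|_{L^1}\le4\varepsilon m$, and $\varepsilon$ is arbitrary. ∎

Applied to pairs of subsequences, the claim shows that the gradients of any minimizing sequence are Cauchy in $L^1$. One then concludes as in Section 3. So Theorem 1 needs only elementary convexity, basic Lebesgue integration, Poincaré's inequality and the completeness of $W^{1,1}$.
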